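\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bg}{\mathbf g}
\title{A plug with a free group and the groups of corks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The powers of one boundary diffeomorphism of a plug or a cork can produce infinitely many smooth structures. We ask which groups can replace the infinite cyclic group. We show that the K3 surface contains a simply connected Stein plug with $b_2=2$ whose twists by a free group of rank two are mutually exotic. Simply connected Stein plugs also exist for all nontrivial groups that virtually embed in right-angled Artin groups. For corks we show that a group occurs, with twists distinguished by Seiberg--Witten invariants, if and only if it is finitely generated and virtually abelian.
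\end{abstract}
\maketitle

\section{Introduction}
\subsection{Smooth structures}
Two smooth manifolds are \emph{exotic} if they are homeomorphic and not diffeomorphic. In dimension four, many exotic pairs arise by removing a Stein submanifold, called a cork or a plug, and gluing it back by an involution of its boundary \cite{AY1}. Tange \cite{T1} found a simply connected Stein plug with $b_2=2$ for which the gluing map has infinite order and its powers give infinitely many smooth structures. He later lowered $b_2$ to $1$ \cite{T4}. Gompf \cite{G2} constructed contractible examples, and Teng \cite{Te} recently proved that the simplest of them is Stein.

Other groups of gluing maps have also been realized. There are corks for finite cyclic groups \cite{T3}, for finite subgroups of $SO(4)$ \cite{AKMR}, and for $\Z^n$ \cite{T5}. Masuda \cite{Ma} obtained corks for extensions of $\Z^n$ by finite subgroups of $SO(4)$ and, with the group acting up to isotopy, by finite solvable groups. All of these groups are virtually abelian. Our first result replaces Tange's cyclic group by a nonabelian free group without increasing $b_2$. The terminology is explained in Subsection~\ref{defs}.

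\begin{thm}\label{free}
There is a simply connected, compact, Stein 4-manifold $P$ with $b_2=2$ and an action of the free group $F_2=\langle\alpha,\beta\rangle$ on $\partial P$ with the following properties. The manifold $P$ has an SW-effective embedding in the K3 surface, so that the twists by all the elements of $F_2$ are mutually exotic. Neither $\alpha$ nor $\beta$ extends to a homeomorphism of $P$.
\end{thm}

If $b_2$ is allowed to grow, many more groups occur.

\begin{thm}\label{special}
Let $G\neq1$ be a group with a finite index subgroup that embeds in a finitely generated right-angled Artin group. Then there are a simply connected Stein $G$-plug and a simply connected Stein generalized $G$-cork, each with an SW-effective embedding. In both cases $G$ acts on the boundary by diffeomorphisms.
\end{thm}

This covers finite groups, surface groups, finitely generated Coxeter groups \cite{HW} and the fundamental groups of closed hyperbolic 3-manifolds \cite{Ag}. It gives plugs of every finite order, as asked in \cite{T1}. It also answers Masuda's question \cite{Ma} of whether every finite group has a simply connected generalized cork.

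One would most like such results for contractible manifolds. There we determine exactly which groups the Seiberg--Witten invariants can detect.

\begin{thm}\label{cork}
The following conditions on a group $G$ are equivalent.
\begin{enumerate}
\item $G$ is finitely generated and virtually abelian.
\item There is a Stein $G$-cork with an SW-effective embedding.
\item There is a compact 4-manifold $P$, bounded by an integral homology sphere, with a homomorphism $G\to\Mod(\partial P)$ and an SW-effective embedding.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) combines \cite{G2,Te} with the method of \cite{AKMR,Ma}, and removes Masuda's solvability hypothesis. The main point is (3)$\Rightarrow$(1). The earlier non-existence theorems \cite{T4,Y} restrict the families of manifolds that twists can produce, whereas this one restricts the group.

Theorem~\ref{cork} shows that $b_2$ cannot be lowered to $0$ in Theorem~\ref{free}. We do not settle the case $b_2=1$. Nor do we exclude corks whose twists are distinguished by other means.

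\subsection{Cork and plug with a group}\label{defs}
Manifolds are smooth and oriented, and diffeomorphisms preserve orientation. We write $\nu$ for a tubular neighborhood and $\Mod(M)$ for the mapping class group of $M$, fixing $\partial M$ pointwise.

\begin{defi}[Twist]
Let $P$ be a compact codimension $0$ submanifold of a 4-manifold $X$, and let $g\in\Mod(\partial P)$. The twist of $X$ by $g$ is
$$X_g=[X-P]\cup_gP,$$
where $x\in\partial P$ is glued to $g(x)\in\partial[X-P]$.
\end{defi}
If $e$ extends to a diffeomorphism of $P$, then $X_{ge}\cong X_g$.

We regard the Seiberg--Witten invariant $SW_X$ as an element of the group ring $\Z[H_2(X)]$, and write $t^w$ for the element given by a class $w$. We call $SW_X$ and $SW_{X'}$ \emph{isomorphic} if some isomorphism $H_2(X)\to H_2(X')$ carries $SW_X$ to $\pm SW_{X'}$.

\begin{defi}[Cork and plug with a group]
Let $P$ be a compact connected 4-manifold with a homomorphism $G\to\Mod(\partial P)$. An embedding of $P$ in a closed simply connected $X$ with $b_2^+>1$ is \emph{SW-effective} if the manifolds $X_g$ $(g\in G)$ are all homeomorphic and no two of them have isomorphic Seiberg--Witten invariants.

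Suppose that the twists of some embedding of $P$ are mutually exotic. Then $P$ is a \emph{$G$-cork} if it is contractible. It is a \emph{generalized $G$-cork} if every element of $G$ extends to a homeomorphism of $P$, and a \emph{$G$-plug} if some element does not.
\end{defi}
Our $G$-corks are called weakly equivariant in \cite{AKMR}. The implication (3)$\Rightarrow$(1) applies in particular to actions by diffeomorphisms.

\subsection{Knot and link surgery}
We use two formulas of Fintushel and Stern \cite{FS1,FS2}. Alexander polynomials are symmetrized. Let $X$ be closed and simply connected with $b_2^+>1$, and let $T\subset X$ be a torus of square zero with simply connected complement. The knot surgery $X_K$ replaces $\nu(T)$ by $(S^3-\nu(K))\times S^1$, with the longitude of $K$ glued to the meridian of $T$. It is homeomorphic to $X$, and
\begin{equation}\label{knot}
SW_{X_K}=SW_X\cdot\Delta_K(t^{2T}).
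\end{equation}

Let $L\subset S^3$ be a link with $n\geq2$ components and meridians $\mu_j$. Let $F$ be a regular fiber of the elliptic surface $E(m_j)$. Glue $E(m_j)-\nu(F)$ to the $j$-th boundary component of $(S^3-\nu(L))\times S^1$, identifying $F$ with $T_j=\mu_j\times S^1$. The result is simply connected. With $t_j=t^{T_j}$, its invariant is
\begin{equation}\label{link}
\pm\Delta_L(t_1^2,\dots,t_n^2)\prod_j(t_j-t_j^{-1})^{m_j-1}.
\end{equation}
The classes $T_j$ are part of a basis of $H_2$. Indeed, punctured Seifert surfaces, closed up in the simply connected pieces $E(m_j)-\nu(F)$, give dual classes.

When all $m_j=1$ we denote this manifold by $X(L)$. It does not depend on the gluing maps, because every diffeomorphism of the boundary of $E(1)-\nu(F)$ extends \cite[Section 8.3]{GS}.

\section{A plug with a free group}
\subsection{The manifold $P_0$}
Let $r=p/q$ be a reduced fraction with $p$ even and $q>0$. Let $L_r$ be the Montesinos link obtained as the numerator closure of the sum of the rational tangles $1/2$, $-1/4$ and $r$. Let $B$ be the ball containing the third tangle.

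The link $L_r$ has two components. One is an unknot $U$, which runs through the first two tangles and misses $B$. The other is the denominator closure $K_r$ of the tangle $r$. The determinant formula for Montesinos links gives
\begin{equation}\label{det}
\det K_r=q,\qquad \det L_r=\left|8q\left(\tfrac12-\tfrac14+\tfrac pq\right)\right|=2|4p+q|.
\end{equation}
The link $L_0$ is the Hopf link, so $X=X(L_0)$ is the K3 surface $E(2)$. Since $p$ is even, the tangles $r$ and $0$ join their endpoints in the same way. Hence every $L_r$ has linking number $\pm1$.

Let $H=B-\nu(L_0)$, a handlebody of genus two. Its boundary consists of the four-holed sphere $\Sigma=\partial B-\nu(L_0)$ and two annuli, whose cores $a_1,a_2$ are meridians of $K_0$. The product of each annulus with $S^1$ lies in the boundary of the copy of $E(1)-\nu(F)$ attached along $K_0$.

The vanishing cycles of $E(1)$ alternate between the two factors of $F$. We can therefore find three disjoint vanishing disks attached to $H\times S^1$ away from $\Sigma\times S^1$. Their boundaries are $a_1\times\{\mathrm{pt}\}$, $a_2\times\{\mathrm{pt}\}$ and a circle $\{\mathrm{pt}\}\times S^1$, and their framings are $-1$ relative to the product framing.

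Let $P_0\subset X$ be the union of $H\times S^1$ and these three 2-handles. It is simply connected, has the homotopy type of a 2-complex, and has Euler characteristic $3$. So $b_2(P_0)=2$. This is the construction of Tange's plug \cite{T1}, and the use of its boundary diffeomorphisms for rational tangle replacement is due to him \cite{T2}.

\subsection{A Stein manifold $P$}
We obtain Stein structures from a relative form of the modification of Akbulut--Matveyev \cite{AM2} and Akbulut--Yasui \cite{AY2}.

\begin{lem}\label{stein}
Let $V$ be a Stein domain and $N\subset\partial V$ a compact 3-dimensional submanifold. Let $P_0$ be obtained from $V$ by attaching 1- and 2-handles away from $N$. Then there is a Stein domain $P\subset P_0$ that is homotopy equivalent to $P_0$ and is also obtained from $V$ by attaching 1- and 2-handles away from $N$.
\end{lem}
\begin{proof}
The Stein structure extends over the 1-handles. Make the attaching circles of the 2-handles Legendrian by a $C^0$-small isotopy. By Eliashberg's theorem, the structure extends over a 2-handle whose framing is one less than the contact framing \cite[Chapter 11]{GS}. Stabilization lowers the contact framing, so we need only a way to raise it.

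The Akbulut cork $W$ is a contractible Stein domain, described by a dotted circle and a $0$-framed unknot. The meridian $J$ of the dotted circle has a Legendrian representative with $\mathrm{tb}=0$ \cite{AM1}. Take the boundary sum with $W$ near a point of an attaching circle $K$. Replace $K$ by the Legendrian sum $K\#J$, framed by the sum of the old framing and the $0$-framing. This raises the contact framing by one relative to the framing of the handle. It preserves the homotopy type.

The new manifold embeds in the old one. To see this, attach a $0$-framed 2-handle along a parallel copy of $J$, slide $K\#J$ over it, and cancel the dotted circle. We obtain the old manifold boundary summed with $S^2\times D^2$, and a 3-handle removes this summand. All of this takes place away from $N$. Repeating the modification proves the lemma.
\end{proof}

A product of two compact connected surfaces with nonempty boundary is a Stein domain after rounding corners. In particular this holds for $H\times S^1$, the product of a pair of pants and an annulus. Apply Lemma~\ref{stein} with $V=H\times S^1$ and $N=\Sigma\times S^1$. We obtain a simply connected Stein domain $P\subset X$ with $b_2(P)=2$ and $\Sigma\times S^1\subset\partial P$.

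\subsection{Diffeomorphisms of $\partial P$}
For $s\in\Q\cup\{\infty\}$, let $\gamma_s\subset\Sigma$ be the curve of slope $s$. It bounds a disk separating the two strings of the rational tangle $s$. The group $\Mod(\Sigma)$ acts on slopes by M\"obius transformations congruent to the identity modulo $2$. The Dehn twist $t_{\gamma_s}$ acts as a parabolic element fixing $s$.

Put $\alpha=t_{\gamma_1}^n$ and $\beta=t_{\gamma_3}^n$, where $n$ is odd and large. Then every nonzero power of $\alpha$ maps the complement of $I_1=(\frac12,\frac32)$ into $I_1$. The same holds for $\beta$ and $I_3=(\frac52,\frac72)$. So every nontrivial reduced word in $\alpha,\beta$ maps $0$ into $I_1\cup I_3$. Therefore $\alpha$ and $\beta$ generate a free group $F_2$, and
\begin{equation}\label{orbit}
\text{the slopes $g(0)$ $(g\in F_2)$ are distinct and nonnegative.}
\end{equation}
We let $g\in F_2$ act on $\partial P$ by $g\times\id$ on $\Sigma\times S^1$ and by the identity elsewhere.

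\subsection{Exotic K3 surfaces from the twists}
\begin{prop}\label{k3}
The embedding $P\subset X$ is SW-effective for $F_2$.
\end{prop}
\begin{proof}
The twist by $g$ cuts $X$ along $\Sigma\times S^1$ and reglues by $g\times\id$. In the link exterior this replaces the tangle $0$ by the tangle $g(0)$. Hence $X_g\cong X(L_r)$, where $r=g(0)=p/q$.

Write $\Delta=\Delta_{L_r}$, with the first variable belonging to $K_r$. The Torres formula gives $\Delta(x,1)=\pm\Delta_{K_r}(x)$ and $\Delta(1,y)=\pm1$. Also $\det L_r=2|\Delta(-1,-1)|$. By (\ref{det}) and (\ref{orbit}), the four values $|\Delta(\pm1,\pm1)|$ are
\begin{equation}\label{values}
1,\quad1,\quad q,\quad q+4p,\qquad\text{with }p\geq0.
\end{equation}

By (\ref{link}), the coefficients of $SW_{X_g}$ have sum $\pm1$. They are symmetric up to sign under $w\mapsto-w$, so $0$ is a basic class. Thus $X_g$ is spin. It is simply connected with Euler characteristic $24$ and signature $-16$, so it is homeomorphic to $X$ by Freedman's theorem \cite{F}.

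The invariant $SW_{X_g}$ is supported on $2H_2(X_g)$. Evaluate it at all characters $2H_2(X_g)\to\{\pm1\}$ and take absolute values. Since $T_1,T_2$ are part of a basis, each entry of (\ref{values}) arises from one quarter of the characters. So the unordered list (\ref{values}) depends only on the isomorphism class of $SW_{X_g}$. Its two largest entries determine $p$ and $q$, which determine $g$ by (\ref{orbit}).
\end{proof}

\subsection{Extension as a homeomorphism}
Let $P'$ be a simply connected spin 4-manifold with connected boundary. Then $P'\cup_f\overline{P'}$ is spin exactly when $f$ preserves the induced spin structure on $\partial P'$. The double of $P'$ is spin, and $w_2$ is a homotopy invariant. So, as in \cite{T1}, a diffeomorphism that changes this spin structure does not extend to a homeomorphism.

\begin{prop}\label{ext}
Neither $\alpha$ nor $\beta$ extends to a homeomorphism of $P$.
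\end{prop}
\begin{proof}
The spin structure of $X$ induces a quadratic form $\kappa$ on $H_1(\partial H;\Z/2)$. Since $a_i$ bounds a disk with odd framing, $\kappa(a_i)=1$. Let $\gamma$ be $\gamma_1$ or $\gamma_3$. It encloses one end of each string. Hence $[\gamma]=[a_1]+[a_2]$ and $\kappa(\gamma)=0$.

A Dehn twist along $\gamma$ changes the value of a quadratic form by $\kappa(\gamma)+1$ on a curve crossing $\gamma$ once. Accordingly, $t_\gamma\times\id$ changes the spin structure of $\partial P$ by the Poincar\'e dual of $[\gamma\times S^1]$. This class is nonzero in $H_2(H\times S^1;\Z/2)$, which injects into $H_2(P;\Z/2)$. Since $n$ is odd, $\alpha$ and $\beta$ change the spin structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Combine the construction of $P$ with Propositions~\ref{k3} and~\ref{ext}.
\end{proof}

\section{Plugs with other groups}
\subsection{Two lemmas on groups}
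The right-angled Artin group $A$ of a finite graph has one generator for each vertex. Its relations say that adjacent vertices commute. Such a group is torsion-free.

\begin{lem}\label{raag}
The group $A$ acts on a compact surface $S$ without closed components, by diffeomorphisms that are the identity near $\partial S$, so that the action on $H_1(S)$ is faithful.
\end{lem}
\begin{proof}
Take two indices $v^+,v^-$ for each vertex $v$, and define a generalized Cartan matrix as follows. Put $a_{ii}=2$, $a_{v^+v^-}=-1$ and $a_{v^-v^+}=-5$. For $v\neq w$, the entries between $v^\pm$ and $w^\pm$ are $0$ if $v,w$ are adjacent and $-2$ otherwise.

On the lattice $\Lambda$ with basis $\{e_i\}$, consider the reflections $r_i(e_j)=e_j-a_{ij}e_i$. They give a faithful representation of the corresponding Coxeter group \cite[Chapter 3]{K}, which is a graph product of infinite dihedral groups. A graph product of subgroups embeds in the graph product of the groups \cite{HsW}. So $\rho_v=r_{v^+}r_{v^-}$ defines a faithful representation of $A$ on $\Lambda$.

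Let $\Lambda_v$ be spanned by $e_{v^+},e_{v^-}$, and let $\Lambda_v'$ be the common fixed lattice of $r_{v^+},r_{v^-}$. The $2\times2$ block of $v$ has determinant $-1$, so $\Lambda=\Lambda_v\oplus\Lambda_v'$. In the symplectic lattice $\Lambda\oplus\Lambda^*$, put $V_v=\Lambda_v\oplus\operatorname{Ann}(\Lambda_v')$. This sublattice is unimodular of rank $4$. The map $\rho_v$ preserves it and fixes its orthogonal complement. If $v,w$ are adjacent, then $V_v\perp V_w$.

For each $v$, take a genus two surface $S_v$ consisting of a disk and four bands, and identify $H_1(S_v)$ symplectically with $V_v$. For nonadjacent $v\neq w$, plumb the bands of $S_v$ to those of $S_w$ along disjoint squares. Choose the numbers and signs of the plumbings so that the intersection numbers agree with the pairing between $V_v$ and $V_w$. Call the resulting surface $S$. Then $\bigoplus_vV_v$ injects into $H_1(S)$.

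Choose a diffeomorphism $f_v$, supported in the interior of $S_v$, that induces $\rho_v|V_v$. Adjacent vertices have disjoint supports, so the $f_v$ define an action of $A$. On $H_1(S)$ we have $f_v(x)=x+(\rho_v-1)x_v$, where $x_v\in V_v$ has the same pairings with $V_v$ as $x$. Therefore $\bigoplus V_v$ is invariant, and the sum map $\bigoplus V_v\to\Lambda\oplus\Lambda^*$ is equivariant. Its image contains $\Lambda$, so the action is faithful.
\end{proof}

The next lemma is an algebraic form of the trick in \cite{AKMR,Ma}. For a finite group $Q$, the wreath product $A\wr Q$ is $A^Q\rtimes Q$.

\begin{lem}\label{wreath}
Let $\pi:G\to Q$ be a surjection onto a finite group, whose kernel embeds in a group $A$. Let $\langle\delta\rangle$ be infinite cyclic. There is a homomorphism
$$G\to(A\times\langle\delta\rangle)\wr Q,\qquad g\mapsto\bg(g)\,\pi(g),$$
such that the map $g\mapsto\bg(g)\in(A\times\langle\delta\rangle)^Q$ is injective. If $\pi(g)\neq1$, then some coordinate of $\bg(g)$ lies in $A\delta$.
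\end{lem}
\begin{proof}
The Kaloujnine--Krasner theorem gives an embedding $g\mapsto\mathbf a(g)\pi(g)$ of $G$ in $A\wr Q$. For $u\in Q$, let $d_u$ have coordinate $\delta$ at $u$ and $1$ elsewhere. Conjugating the embedding by $d_1$ gives $\bg(g)=\mathbf a(g)\,d_1^{-1}d_{\pi(g)}$. This element determines both $\mathbf a(g)$ and $\pi(g)$.
\end{proof}

Now let $G$ be as in Theorem~\ref{special}. By Lemma~\ref{raag} it is virtually linear over $\Z$, hence residually finite. So we can choose $\pi:G\to Q$ as in Lemma~\ref{wreath}, with $Q\neq1$ and $A$ a right-angled Artin group.

\subsection{The pieces}
We first construct a simply connected spin Stein domain $D$ with a free $Q$-action. Attach Stein 2-handles to $\natural\,S^1\times B^3$ according to a presentation of $Q$. By stabilizing the attaching circles where necessary, arrange that a spin structure extends over these handles. Let $D$ be the universal cover.

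For every large $h$, the domain $D$ is a Lefschetz fibration over a disk, with nonseparating vanishing cycles and with fiber of genus $h$ with one boundary component \cite{AO1}. Following \cite{AO2}, cap off the fiber and use chain relations to complete the monodromy to a positive factorization of the identity. We get a closed Lefschetz fibration containing $D$, which is symplectic with symplectic fibers \cite[Chapter 10]{GS}. Blow up once away from $D$, and call the result $Z$.

Let $C$ be a regular fiber whose neighborhood $\nu(C)=C\times D^2$ misses $D$ and the exceptional sphere. Then $Z-\nu(C)$ is simply connected, because the vanishing cycles include a full chain.

We take $h=(d-1)(d-2)/2$ with $d$ odd and large. Blow up $d^2$ points on a smooth plane curve of degree $d$, and let $M_0$ be the exterior of its proper transform. The proper transform is characteristic and meets each exceptional sphere once. So $M_0$ is spin and simply connected. We identify $\partial M_0$ with $C\times S^1$.

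Let $\Sigma$ now denote $C$ minus an open disk. For large $h$, it contains disjoint copies of the surface $S$ of Lemma~\ref{raag} and of a genus two surface $S'$ with one boundary component, such that $H_1(S)\oplus H_1(S')$ injects into $H_1(\Sigma)$. The spin structure of $M_0$ gives a quadratic form $\kappa$ on $H_1(\Sigma;\Z/2)$. Let $\delta$ be the Dehn twist along a nonseparating curve in $S'$ on which $\kappa$ vanishes.

Then $A'=A\times\langle\delta\rangle$ acts on $\Sigma$, and the action on $H_1(\Sigma)$ is faithful. No element acts as $-1$, because $A'$ is torsion-free. No element of $A\delta$ preserves $\kappa$.

\subsection{Exotic manifolds from the pieces}
Remove from $\nu(C)\subset Z$ the neighborhoods of $|Q|$ fibers, indexed by $j\in Q$. For $\bg=(g_j)\in A'^{\,Q}$, glue a copy of $M_0$ to the $j$-th boundary component, changing the standard gluing by $g_j\times\id$. The result $X^0(\bg)$ is simply connected and has odd intersection form. It is a symplectic sum, so it is symplectic \cite{G1}. Its Euler characteristic and signature do not depend on $\bg$. Hence neither does its homeomorphism type \cite{F}.

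The $j$-th gluing region is a neck $C\times S^1\times[-1,1]$. It contains the tori $c\times S^1\times\{s\}$ for curves $c\subset C$. For any curve $b\subset C$, both ends of the annulus $b\times\{\mathrm{pt}\}\times[-1,1]$ are null-homotopic outside all the necks, one in $M_0$ and one in $Z-\nu(C)$. This gives an immersed sphere that misses the other necks and meets $c\times S^1\times\{s\}$ in the points of $b\cap c$. These spheres show two things.
\begin{itemize}
\item The tori span a direct summand $\bigoplus_jR_j$ of $H_2(X^0(\bg))$, with $R_j\cong H_1(C)$. In particular $b_2^+>1$.
\item For nonseparating $c$, each such torus has simply connected complement.
\end{itemize}

Choose nonseparating curves $c_0,\dots,c_{2h}\subset C$ such that $c_1,\dots,c_{2h}$ form a basis of $H_1(C)$ and $[c_0]$ is their sum. Choose primes $p_i$ and $p_{ij}$ $(0\le i\le2h,\ j\in Q)$, all distinct. For a prime $p$, let $K(p)$ be a twist knot with Alexander polynomial $\Delta_p(x)=px-(2p-1)+px^{-1}$. We perform the following knot surgeries, each at a different level of its neck.
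\begin{itemize}
\item In a collar of $\partial M_0$, do surgery with $K(p_i)$ along $c_i\times S^1$ for every $i$. Call the result $M$. We do this in every copy of $M_0$.
\item On the other side of the $j$-th neck, do surgery with $K(p_{ij})$ along $c_i\times S^1$ for every $i$.
\end{itemize}
In each surgery we glue the meridian of the knot to the $S^1$ factor. Call the resulting closed manifold $X(\bg)$.

The $S^1$ factor is null-homotopic in the complement of all these tori, since it can be pushed along the neck into $M_0$. Modulo this circle, $\nu(T)$ and $(S^3-\nu(K))\times S^1$ both have fundamental group $\Z$, with the same map from $\pi_1(T^3)$. By van Kampen's theorem, none of the surgeries changes the fundamental group of $M_0$, of $X^0(\bg)$, or of the complement of a remaining torus.

So $M$ is simply connected, and it is spin because it has the intersection form of $M_0$. Moreover (\ref{knot}) applies at each step. Hence the manifolds $X(\bg)$ are all homeomorphic, and
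\begin{equation}\label{prod}
SW_{X(\bg)}=SW_{X^0(\bg)}\prod_{i,j}\Delta_{p_{ij}}(t^{2u_{ij}})\,\Delta_{p_i}(t^{2g_ju_{ij}}),
\end{equation}
where $u_{ij}\in R_j$ corresponds to $[c_i]$.

\begin{prop}\label{distinct}
If $SW_{X(\bg)}$ and $SW_{X(\bg')}$ are isomorphic, then $\bg=\bg'$.
\end{prop}
\begin{proof}
Let $w$ be a primitive class and $p$ a prime. We claim that $\Delta_p(t^{2w})$ divides (\ref{prod}) only if it is one of the displayed factors.

Replacing $w$ by $-w$, assume that $\omega(w)\geq0$, where $\omega$ is the symplectic class of $X^0(\bg)$. The primitive polynomial $x^2\Delta_p(x^2)$ has a nonconstant irreducible factor $f$ whose leading coefficient is divisible by $p$. The element $f(t^w)$ is prime in the group ring.

By Taubes's theorems \cite{Ta1,Ta2}, the part of $SW_{X^0(\bg)}$ of largest $\omega$-degree is a single monomial with coefficient $\pm1$. Taking this part is multiplicative, so every divisor of $SW_{X^0(\bg)}$ has the same property. The element $f(t^w)$ does not have it, whether $\omega(w)$ is positive or zero. So $f(t^w)$ divides a displayed factor $\Delta_{p'}(t^{2u})$. Comparing Newton polytopes gives $u=\pm w$, and comparing leading coefficients gives $p'=p$. This proves the claim.

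Let $\Phi$ be an isomorphism between the two invariants. The claim for $p_{ij}$ gives $\Phi(u_{ij})=\pm u_{ij}$ for all $i,j$. Since $u_{0j}$ is the sum of the basis $u_{1j},\dots,u_{2h,j}$, the map $\Phi$ is $\pm\id$ on each $R_j$. The claim for $p_i$ now gives $g_ju_{ij}=\pm g_j'u_{ij}$ for all $i,j$. For the same reason, $g_j=\pm g_j'$ on $H_1(C)$. Hence $g_j=g_j'$.
\end{proof}

\subsection{The plug and the generalized cork}
Put $N=\Sigma\times S^1\subset\partial M$. Take a handle decomposition of $M$ built on a collar $N\times[0,1]$, without 0-handles. The union of the collar and the 1- and 2-handles is simply connected. The collar is the product of $\Sigma$ and an annulus, so Lemma~\ref{stein} applies. It gives a simply connected spin Stein domain $P_1\subset M$ with $N\subset\partial P_1$. The group $A'$ acts on $\partial P_1$ with support in $N$.

Let $X=X(\bg)$ for $\bg=1$. It contains $D$ and $|Q|$ copies of $P_1$, all disjoint and with connected complement. Join the copies of $P_1$ to $D$ by 1-handles in $X$. Attach these handles at a free $Q$-orbit of balls in $\partial D$, and at one fixed ball of $\partial P_1-N$ in each copy. The result $P\subset X$ is simply connected, spin and Stein.

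The group $Q$ acts on $P$, and $A'\wr Q$ acts on $\partial P$. For $\bg\in A'^{\,Q}$ and $u\in Q$ we have
\begin{equation}\label{twist}
X_{\bg u}\cong X_{\bg}\cong X(\bg).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{special}]
Let $G$ act on $\partial P$ through Lemma~\ref{wreath}. By (\ref{twist}) and Proposition~\ref{distinct}, the embedding $P\subset X$ is SW-effective. If $\pi(g)\neq1$, some coordinate of $\bg(g)$ does not preserve $\kappa$. Then $g$ changes the spin structure of $\partial P$ and does not extend to a homeomorphism. So $P$ is a $G$-plug.

To obtain a generalized cork, we first show that every diffeomorphism of $\partial P_1$ has a positive power that extends to a homeomorphism. Write $H_2(P_1)=H_2(\partial P_1)\oplus L$, with $L$ nondegenerate. Then
$$H_1(\partial P_1)=H_2(\partial P_1)^*\oplus L^*/L.$$
Some power $f$ preserves this splitting, is the identity on $L^*/L$, and fixes the spin structure. The isometry $f_*\oplus\id_L$ of $H_2(P_1)$ is then compatible with $f$, and $P_1\cup_f\overline{P_1}$ is spin. By Boyer's theorem \cite[(0.7), (0.8)]{B}, these two conditions imply that $f$ extends to a homeomorphism.

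Choose $m>0$ such that the $m$-th powers of all the generators of $A'$ extend. Sending each generator to its $m$-th power defines an injective endomorphism of $A'$ \cite{HsW}. Compose the action of $A'$ with it and repeat the construction of the $G$-action. The embedding is still SW-effective, and now every element of $G$ extends to a homeomorphism.
\end{proof}

\section{The groups of corks}
\subsection{Corks with virtually abelian groups}\label{exist}
Let $(C,f)$ be Gompf's cork $C(1,1;-1)$. It embeds in the union of a neighborhood of an elliptic fiber and three vanishing disks. The twist by $f^k$ is knot surgery along that fiber with a twist knot $J_k$, and the polynomials $\Delta_{J_k}$ $(k\in\Z)$ are distinct \cite{G2}. The map $f$ is supported near a torus. The manifold $C$ is Stein by Teng's theorem \cite{Te}, which we use for nothing else.

\begin{prop}\label{abelian}
Every finitely generated virtually abelian group $G$ has a Stein $G$-cork with an SW-effective embedding.
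\end{prop}
\begin{proof}
We begin with $\Z^n$ for $n\geq2$, which is essentially the case treated in \cite{T5}. Apply link surgery to a linear chain of $n$ unknots. By (\ref{link}), we can choose the $m_j$ so that the resulting manifold $X$ has invariant $\pm\prod_j(t_j-t_j^{-1})^{e_j}$ with distinct $e_j>0$.

Each piece $E(m_j)-\nu(F)$ contains a copy of $C$, located near a fiber. The complement of these $n$ fibers is simply connected. By (\ref{knot}), twisting the $j$-th copy by $f^{k_j}$ for every $j$ gives the invariant
$$\pm\prod_j(t_j-t_j^{-1})^{e_j}\Delta_{J_{k_j}}(t_j^2).$$
Since $\Delta_{J_k}(1)=\pm1$, the classes $\pm T_j$ are the only primitive classes $w$ for which $t^w-1$ divides this exactly $e_j$ times. So the isomorphism class of the invariant determines every $k_j$.

Let $C_n\subset X$ be the boundary sum of a 4-ball and these $n$ copies of $C$. Attach the copies along small round balls in $\R^3\subset\partial B^4$, and away from the support of $f$. Then $C_n$ is contractible and Stein.

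The unordered configuration space of $n$ points in $\R^3$ has fundamental group $\mathfrak S_n$. Translating the balls along loops in this space and extending the isotopy gives a homomorphism $\mathfrak S_n\to\Mod(\partial C_n)$. Its elements extend over $C_n$, and they permute the $n$ copies of $f$ by conjugation. So we have a homomorphism $\Z\wr\mathfrak S_n\to\Mod(\partial C_n)$.

Now choose a finite quotient $Q$ of $G$ whose kernel embeds in $\Z^m$, with $m\geq1$. For $n=(m+1)|Q|$, Lemma~\ref{wreath} gives
$$G\to\Z^{m+1}\wr Q\subset\Z\wr\mathfrak S_n.$$
Distinct elements of $G$ have distinct components in $\Z^n$. Hence their twists have non-isomorphic invariants. The twists are homeomorphic because they are knot surgeries of $X$.
\end{proof}

\subsection{A quadratic relation}
Let $X$ be closed and simply connected with $b_2^+>1$. Let $P\subset X$ be bounded by an integral homology sphere $Y$. For every $g\in\Mod(Y)$ we have $H_1(X_g)=0$ and
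$$H_2(X_g)=H_2(P)\oplus H_2(X-P).$$
We use this to identify the intersection forms, the spin$^c$ structures and the homology orientations of all the $X_g$. Then $g\mapsto SW_{X_g}$ extends to a linear map $SW:\Q[\Mod(Y)]\to\Q[H_2(X)]$. Put
$$R=\Q[\Mod(Y)]\,\big/\,\{r\mid SW(urv)=0\text{ for all }u,v\in\Mod(Y)\}.$$
This is a $\Q$-algebra. If $g$ and $g'$ have the same image in $R$, then $SW_{X_g}=SW_{X_{g'}}$.

Let $T\subset Y$ be an embedded torus and $\lambda\in H_1(T)$ a primitive class. The associated \emph{torus twist} is supported in $T\times[0,1]$, and translates $T\times\{s\}$ by $s\lambda$.

\begin{lem}\label{quad}
Every torus twist $\tau$ satisfies $(\tau-1)^2=0$ in $R$.
\end{lem}
\begin{proof}
Fix $u,v\in\Mod(Y)$. Insert a collar $Y\times I$ in $X_{uv}$, between the gluings by $u$ and by $v$. Then $X_{u\tau^nv}$ is obtained by surgery on $T\times\{\frac12\}$, with the new meridian equal to $\mu+n\lambda$ (see \cite{G2}). Let $E$ be the exterior of this torus. Since $Y$ is a homology sphere, $\lambda$ is null-homologous in $E$, and the core torus is null-homologous in each $X_{u\tau^nv}$.

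Fix a spin$^c$ structure on $E$. The formula of Morgan--Mrowka--Szab\'o \cite{MMS} (see also \cite{FPS}) says that the sum of the invariants of its extensions over $X_{u\tau^nv}$ has the form $a+nb$. Here the sum has at most one term, because the core torus is null-homologous.

Spin$^c$ structures that we have identified have the same restriction to $E$. Indeed $H^2(E)$ is torsion-free, and their Chern classes agree on $P$ and on $X-P$ and vanish on the collar. So $SW_{X_{u\tau^nv}}$ is an affine function of $n$. Its second difference $SW(u(\tau-1)^2v)$ vanishes.
\end{proof}

For a splitting $Y=Y'\#Y''$, we can move the ball along which $Y'$ is attached around a loop of frames in $Y''$. This defines a homomorphism
$$\pi_1(\operatorname{Fr}Y'')=\pi_1(Y'')\times\Z/2\to\Mod(Y),$$
whose values we call \emph{drags}. The drags, for all splittings, generate a normal subgroup $\mathcal D$ of $\Mod(Y)$.

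\begin{lem}\label{drag}
The group $\mathcal D$ has trivial image in $R$.
\end{lem}
\begin{proof}
Fix a splitting. Every element of $\pi_1(\operatorname{Fr}Y'')$ is represented by a framed embedded loop. Its drag is a torus twist on the boundary of a neighborhood of that loop. So every drag $g$ satisfies $g+g^{-1}=2$ in $R$.

Apply this to $g=1+x$, $g'=1+y$ and $gg'$. We get $xy+yx=0$. Let $J$ be the span of the elements $g-1$, which is closed under multiplication. Any two elements of $J$ anticommute, so $xyz=-zxy=-xyz$ for $x,y,z\in J$. Thus $J^3=0$.

The map $g\mapsto g-1$ is a homomorphism to the $\Q$-vector space $J/J^2$. It vanishes because $H_1(Y'')=0$. Hence $J=J^2$, and so $J=0$.
\end{proof}

\subsection{Planar mapping class groups}
The mapping class group of a homology sphere can contain pure braid groups. The next proposition shows that Lemma~\ref{quad} forces their images to be nilpotent. The vanishing of monomials with a repeated letter, on which the proof rests, is analogous to the relation in Milnor's link groups \cite{Mi}.

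\begin{prop}\label{planar}
Let $\Sigma$ be a compact planar surface and $R$ any $\Q$-algebra. Let $\Mod(\Sigma)\to R^\times$ be a homomorphism such that $(t-1)^2=0$ for every Dehn twist $t$. Then its image is nilpotent.
\end{prop}
\begin{proof}
We may assume that the image spans $R$. For a subgroup $K$, let $J_K$ be the span of the elements $g-1$ $(g\in K)$. We show that $J_{\Mod(\Sigma)}$ is nilpotent, which implies the proposition.

If $K$ is normal and $J_K$ is nilpotent, then $RJ_K=J_KR$ is a nilpotent ideal, and we may divide by it. This applies to the central subgroup generated by the boundary twists. So we may replace $\Mod(\Sigma)$ by the pure mapping class group of a sphere with $n$ punctures, which is trivial for $n\leq3$.

For $n\geq4$, let $F$ be the point-pushing subgroup of one puncture $p$. By the Birman exact sequence \cite{FM} and induction on $n$, it suffices to prove that $J_F$ is nilpotent. We identify loops at $p$ with their pushes.

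An \emph{arc} will mean an embedded arc from $p$ to another puncture. Its \emph{lasso} is the loop that follows the arc, circles the puncture and returns. We orient lassos so that the push is the positive Dehn twist around a neighborhood of the arc. Since $F$ is generated by the lassos of finitely many disjoint arcs, it suffices to prove the following.

\medskip
\noindent\textbf{Claim.} \emph{Let $x_1,\dots,x_k$ be the lassos of arcs that end at distinct punctures and meet only at $p$. Put $\xi_i=x_i-1$. Then every monomial in the $\xi_i$ with a repeated letter is zero.}
\medskip

For $k=1$ this is the hypothesis. Let $k=2$, and put $\xi=\xi_1$ and $\eta=\xi_2$. Let $z=1+u$ be the twist around a disk neighborhood of the two arcs. It commutes with $\xi$ and $\eta$, and $u^2=0$. By the lantern relation, $z^{-1}x_1x_2$ is the inverse of a Dehn twist. Therefore
$$z^{-1}(1+\xi)(1+\eta)+z(1-\eta)(1-\xi)=2.$$
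Multiply this by $\xi$ on the left, by $\xi$ on the right, and by $u$. We get, respectively,
$$z\,\xi\eta\xi=2u\,\xi\eta,\qquad z^{-1}\xi\eta\xi=2u\,\eta\xi,\qquad u(\xi\eta+\eta\xi)=0.$$
Adding the first two equations gives $\xi\eta\xi=0$. By symmetry $\eta\xi\eta=0$.

Now let $k\geq3$, and assume the claim for fewer arcs. Fix $i$ and put $\xi=\xi_i$. Choose a disk $B$ with $p\in\partial B$ that contains the other $k-1$ arcs, contains no further punctures, and meets the $i$-th arc only at $p$. The loops in $B$ form the group $F'=\langle x_j\mid j\neq i\rangle$. By induction $J'=J_{F'}$ is nilpotent. Put
$$U=\{r\in R\mid\xi r\xi=0\}.$$
This is a linear subspace containing $1$. A shortest subword with a repeated letter has the form $\xi_im\xi_i$, where $m$ does not involve $\xi_i$. So it is enough to prove $J'\subset U$. We do this in four steps.

\emph{Step 1: $w\xi_jw^{-1}\in U$ for $w\in F'$ and $j\neq i$.} Fill in the $j$-th puncture. The path that follows $w$ and then the $j$-th arc is homotopic to an embedded arc in $B$, as one sees by pushing crossings off its endpoint. The lasso of this arc is $w'x_jw'^{-1}$, where $w'$ equals $w$ modulo the normal closure of $x_j$ in $F'$.

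The differences $w'-w$ and $w'^{-1}-w^{-1}$ are combinations of monomials that contain $\xi_j$ and do not contain $\xi_i$. By induction, $w'\xi_jw'^{-1}=w\xi_jw^{-1}$. Now apply the case $k=2$ to the new arc and the $i$-th arc.

\emph{Step 2: $\log w\in U$ for $w\in F'$.} The span of the elements in Step 1 is invariant under conjugation by $F'$. Since
$$x_lrx_l^{-1}-x_l^{-1}rx_l=2[\xi_l,r],$$
this span contains the Lie algebra generated by the $\xi_j$ $(j\neq i)$. We have $\log x_j=\xi_j$, and $J'$ is nilpotent. So this Lie algebra contains $\log w$ by the Baker--Campbell--Hausdorff formula.

\emph{Step 3: $w\in U$ for every simple loop $w$ in $B$.} The push of $w$ is a product of opposite Dehn twists along its outer and inner parallel curves. Write it as $(1+a)(1+b)$, with $1+b$ coming from the inner curve. Then $a^2=b^2=0$. The inner curve misses the outer curve and the $i$-th arc, so $b$ commutes with $a$ and with $\xi$. Hence $\log w=a+b$, and Step 2 gives $\xi a\xi=0$. Therefore $\xi w\xi=\xi(1+a)\xi(1+b)=0$.

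\emph{Step 4: $J'\subset U$.} We prove $J'^s\subset U$ by downward induction on $s$. It suffices to consider a monomial $\xi_{j_1}\cdots\xi_{j_s}$ with distinct letters. Choose arcs in $B$ to the punctures $j_1,\dots,j_s$, meeting only at $p$. Let them leave $p$ in the order for which every ordered subproduct of their lassos $y_1,\dots,y_s$ is a simple loop.

By Step 3, $(y_1-1)\cdots(y_s-1)\in U$. Each $y_l$ is conjugate to $x_{j_l}$ in $F'$, so this product is congruent to $\xi_{j_1}\cdots\xi_{j_s}$ modulo $J'^{s+1}$. This completes the induction and proves the claim.
\end{proof}

\subsection{The mapping class group of a homology sphere}
\begin{lem}\label{structure}
For an integral homology sphere $Y$, there are compact planar surfaces $\Sigma_1,\dots,\Sigma_l$ and a homomorphism
$$\Gamma=\Z^m\times\prod_v\Mod(\Sigma_v)\to\Mod(Y)$$
that takes each Dehn twist to a torus twist. The induced map $\Gamma\to\Mod(Y)/\mathcal D$ has image of finite index and central kernel.
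\end{lem}
\begin{proof}
Write $Y$ as a connected sum of irreducible homology spheres $Y_i$. Consider the Seifert pieces $M_v$ of their JSJ decompositions, including the summands that are Seifert fibered with infinite fundamental group. A homology sphere contains neither a nonseparating torus nor a Klein bottle. So the base of $M_v$ is planar.

Removing neighborhoods of the singular fibers of $M_v$ leaves $\Sigma_v\times S^1$, on which $\Mod(\Sigma_v)$ acts by $g\times\id$. The factor $\Z^m$ consists of the twists along the JSJ tori. We form the connected sum away from the supports of all these maps.

\emph{The image.} If $Y_i$ is not Haken, then $\Mod(Y_i)$ is finite, by geometrization (see \cite{HM}). If $Y_i$ is Haken, the twists along incompressible tori generate a subgroup of finite index \cite[Corollary 27.6]{J}.

An incompressible torus is isotopic to a JSJ torus or to a vertical torus $\gamma\times S^1$ in some $M_v$. In the second case, the twist in the direction of $\gamma$ comes from $\Mod(\Sigma_v)$. The twist in the fiber direction is a product of twists along JSJ tori, as one sees by rotating the fibers of $M_v$ on one side of $\gamma$. So the factors of $\Gamma$ belonging to $Y_i$ have image of finite index in $\Mod(Y_i)$.

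The group $\Mod(Y)$ is generated by slides, by diffeomorphisms supported in the punctured summands, and by permutations of diffeomorphic summands \cite{Mc}. Slides are drags. So are the diffeomorphisms of a punctured summand that become trivial in $\Mod(Y_i)$. The permutations can be realized by a finite group, as in Subsection~\ref{exist}, that normalizes the diffeomorphisms of the summands. Hence the image of $\Gamma$ has finite index in $\Mod(Y)/\mathcal D$.

\emph{The kernel.} Every drag acts by a conjugation on each free factor $\pi_1(Y_i)$. Let $(z,(g_v))\in\Gamma$ map into $\mathcal D$. Then it acts by a conjugation on each $\pi_1(M_v)$. This subgroup is its own normalizer in $\pi_1(Y)$, as the Bass--Serre trees of the prime and JSJ decompositions show. So $g_v$ induces an inner automorphism of the fundamental group of the base orbifold of $M_v$.

If $\Sigma_v$ has at most three boundary components, then $\Mod(\Sigma_v)$ is abelian. Otherwise the orbifold is hyperbolic, and its mapping classes are determined by their outer automorphisms \cite{MH}. Then $g_v$ is a product of boundary twists. In both cases $g_v$ is central.
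\end{proof}

\begin{proof}[Proof of Theorem~\ref{cork}]
Proposition~\ref{abelian} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate.

Assume (3), and put $Y=\partial P$. Since the embedding is SW-effective, $G\to R^\times$ is injective. By Lemma~\ref{drag}, this map factors through $\Mod(Y)/\mathcal D$. By Lemma~\ref{structure}, a finite index subgroup $G_0\subset G$ embeds in $\Gamma/\Gamma_0$, where $\Gamma_0$ is central.

Lemma~\ref{quad} and Proposition~\ref{planar} show that the image of $\Gamma$ in $R^\times$ is nilpotent. So $G_0$ is nilpotent, and therefore so is its preimage $\widetilde G_0\subset\Gamma$.

The group $\Gamma$ embeds in the mapping class group of a closed surface of large genus \cite[Section 3.6]{FM}. Solvable subgroups of such a group are finitely generated and virtually abelian \cite{BLM}. Hence $\widetilde G_0$ is finitely generated and virtually abelian, and so are $G_0$ and $G$.
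\end{proof}

Two questions remain.

\begin{que}
Is there a simply connected Stein $F_2$-plug with $b_2=1$?
\end{que}

\begin{que}
Is there a $G$-cork for some group $G$ that is not virtually abelian?
\end{que}

By Theorem~\ref{cork}, such a cork, embedded in a closed simply connected manifold with $b_2^+>1$ so that its twists are mutually exotic, would produce an exotic pair with isomorphic Seiberg--Witten invariants.

\end{document}
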